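\documentclass[reqno,a4paper]{amsart}
\renewcommand{\paragraph}{\subsubsection*}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Membership with Quadratic Parameters]{An Elementary Solution of the Membership Problem for Hypergeometric Sequences with Quadratic Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\langle u_n\rangle_{n=0}^\infty$ be a sequence of rational numbers with $f(n)u_n=g(n)u_{n-1}$, where $f,g\in\Z[x]$. Kenison, Nosan, Shirmohammadi and Worrell showed how to decide whether such a sequence takes a given value when $f$ and $g$ are monic and split over a quadratic field. We give a short proof whose only analytic input is Chebyshev's upper bound for the number of primes. A pigeonhole count supplies large prime divisors, and a difference of two squares shows that they do not cancel. We also shorten the proof of the companion theorem on distinct splitting fields. An appendix removes the monicity assumption.
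\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Background and Motivation}
Fix $f,g\in\Z[x]$, with $f$ non-zero at every non-negative integer. An initial value $u_0\in\Q$ and the relation
\begin{equation}\label{eq:rel}
 f(n)u_n=g(n)u_{n-1}\qquad(n\ge1)
\end{equation}
determine a \emph{hypergeometric sequence}. In the \emph{Membership Problem} we are given $f$, $g$, $u_0$ and a target $t\in\Q$, and must decide whether some term equals $t$.

Numerical approximation does not settle the matter. The limit of the sequence can be a quotient of values of the gamma function, and no general method is known for testing whether such a number equals $t$. The papers \cite{NPSW,KNSW} avoid this obstacle by showing that every sufficiently late term has a prime factorisation different from that of $t$. We follow the same plan with fewer tools.

\paragraph{Contributions}
We reprove both main results of \cite{KNSW}, which state that the Membership Problem is decidable when
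\begin{itemize}
\item $f$ and $g$ have different splitting fields (Theorem~\ref{thm:distinct}), or
\item $f$ and $g$ are monic and split over a common quadratic field (Theorem~\ref{thm:quad}).
\end{itemize}

The second result is the harder one, and it is where the main simplification lies. Its proof in \cite{KNSW} has two halves. The first produces a large prime divisor of a product of quadratic values, using Hensel's Lemma, the Prime Number Theorem, and an estimate of Selberg \cite{Selberg} for sums over primes. We instead count congruent pairs of points in a square grid (Lemma~\ref{lem:half}) and use Chebyshev's bound. The second half shows that the prime does not cancel in $u_n$. It orders the roots of $fg$ and embeds this order in the residues modulo the prime, separately for the two shapes of the ring of integers. We replace that construction by the single identity~\eqref{eq:identity}.

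The shorter argument also proves more. It gives an effective lower bound of order $n\log n$ on the height of $u_n$ whenever the quadratic factors do not telescope, and this bound does not need $f$ and $g$ to be monic.

For the first result we keep the route of \cite{KNSW} through Bauer's theorem. The saving there is modest: a comparison with $n!$ replaces the two-sided asymptotic formula for valuations from \cite{AMM}.

\paragraph{Related Work}
Rational parameters are treated in \cite{NPSW}. Kenison \cite{Kenison} decides the monic imaginary quadratic case by transcendence theory; for real quadratic fields that approach assumes Schanuel's Conjecture. The closest later work is \cite{Growth}, which uses the equidistribution of roots of quadratic congruences to prove a non-effective linear lower bound on heights. It allows non-monic coefficients, and parameters from the three quadratic subfields of a biquadratic field.

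Several of our ingredients are borrowed. The cancellation of factors that differ by an integer shift appears in \cite{NPSW,KNSW,Growth}. Singling out the surviving root with the least irrational part is an idea of \cite{KNSW}. It recurs in \cite{Growth}, together with a lemma on the proportionality of small residues that is a relative of our Lemma~\ref{lem:nocancel}. Proposition~\ref{prop:large} follows Chebyshev's method of comparing a product with its small prime factors, as do \cite[Theorem~5.1]{ESTW} and \cite{KNSW}. Setting aside the term of greatest valuation, as in Lemma~\ref{lem:val}, is a device of Erd\H{o}s (see \cite{ES}). Finally, Lemma~\ref{lem:half} is one half of a classical estimate. The product of differences in its proof is the norm of the \emph{volume} studied in \cite{VP,BFS}, which \cite{BFS} uses in a similar spirit to bound Euler--Kronecker constants.

\paragraph{Structure}
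Section~\ref{sec:pre} fixes conventions and proves the counting lemma. Section~\ref{sec:prod} concerns prime divisors of products of polynomial values. Theorems~\ref{thm:distinct} and~\ref{thm:quad} are proved, independently of each other, in Sections~\ref{sec:distinct} and~\ref{sec:quad}. Section~\ref{sec:disc} discusses the scope of the method. Appendix~\ref{app}, on which nothing else depends, treats non-monic coefficients.

\section{Preliminaries}\label{sec:pre}

Throughout, $p$ denotes a prime. All implied constants, and all thresholds implicit in the phrase ``for large $n$'', are computable from the data held fixed as $n$ varies.

\paragraph{Hypergeometric Sequences}
If $u_0=0$ or $g$ vanishes at a positive integer, then the sequence is zero from a known index onwards and membership is a finite check. Otherwise no term is zero, so we may assume that $t\ne0$ and, after scaling, that $u_0=1$. If $\deg f\neq\deg g$, then $|g(n)/f(n)|$ is at least $2$ for large $n$, or at most $1/2$ for large $n$. From that point we need only compute terms until $|u_n|$ has passed $|t|$. We therefore assume that $t\neq0$, that $fg$ has no positive integer root, that $\deg f=\deg g$, and that
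\[
 u_n=\prod_{k=1}^n\frac{g(k)}{f(k)}.
\]
To decide an instance it is enough to show that $u_n\ne t$ for large $n$.

\paragraph{Valuations and heights}
We write $v_p$ for the $p$-adic valuation, extended to an algebraic closure $\overline{\Q}_p$ of $\Q_p$. Legendre's formula gives
\[
 \lfloor m/p\rfloor\le v_p(m!)\le m/(p-1).
\]
The \emph{height} of a non-zero fraction $a/b$ in lowest terms is $\hgt(a/b):=\log\max(|a|,|b|)$. It satisfies $\hgt(xy^{\pm1})\le\hgt(x)+\hgt(y)$.

\paragraph{An estimate for a sum over primes}
Let $\pi(n)$ be the number of primes up to $n$. We use Chebyshev's bound \cite[Theorem~4.6]{Apostol}:
\begin{equation}\label{eq:cheb}
 \pi(n)\log n\le 6n\qquad(n\ge2).
\end{equation}
For $\Delta\in\Z$, let $S_\Delta$ be the set of primes modulo which $\Delta$ is a square, possibly zero.

\begin{lemma}\label{lem:half}
If $\Delta\in\Z$ is not a perfect square, then
\[
 \sum_{p\le n,\ p\in S_\Delta}\frac{\log p}{p-1}\le\frac12\log n+O(1).
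\]
\end{lemma}

\begin{proof}
The grid $\{1,\dots,\lceil\sqrt n\,\rceil\}^2$ has $N$ points, where $n\le N\le4n$. For each ordered pair of distinct points, with difference $(x,y)$, form the integer $|x^2-\Delta y^2|$, and let $W$ be the product of these integers. Each lies between $1$ and $(1+|\Delta|)N$, so $\log W\le N^2(\log n+O(1))$.

Let $p\in S_\Delta$ with $p\nmid2\Delta$, say $\Delta\equiv s^2\pmod p$. If $p$ divides one of $x+sy$ and $x-sy$, then $p\mid x^2-\Delta y^2$. If it divides both, then it divides $x$ and $y$, so $p^2\mid x^2-\Delta y^2$. Each of the two linear forms sorts the grid into $p$ classes according to its value modulo $p$. By the Cauchy--Schwarz inequality, at least $N^2/p-N$ ordered pairs of distinct points share a class. Hence $v_p(W)\ge2(N^2/p-N)$. Multiplying by $\log p$ and summing over all such $p\le n$ gives
\[
 2N^2\sum_p\frac{\log p}{p}\le\log W+2N\pi(n)\log n\le N^2(\log n+O(1)),
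\]
by \eqref{eq:cheb}. Restoring the primes that divide $2\Delta$, and replacing $1/p$ by $1/(p-1)$, changes the sum by $O(1)$.
\end{proof}

\section{Products of Polynomial Values}\label{sec:prod}

\subsection{An upper bound for valuations}
In a product of $m$ consecutive values of a polynomial, each root contributes little more to the valuation than $m!$ does.

\begin{lemma}\label{lem:val}
Let $h\in\Z[x]$ have leading coefficient $a$, and let $I$ be a set of $m\geq1$ consecutive integers on which $0<|h|\le H$. Let $r$ be the number of roots $\alpha\in\overline{\Q}_p$ of $h$, with multiplicity, such that $v_p(k-\alpha)>0$ for some $k\in I$. Then
\[
 v_p\Bigl(\prod_{k\in I}h(k)\Bigr)\le m\,v_p(a)+r\Bigl(v_p(m!)+\frac{\log H}{\log p}\Bigr).
\]
\end{lemma}

\begin{proof}
The left-hand side equals $m\,v_p(a)+\sum_\alpha\sum_{k\in I}v_p(k-\alpha)$, and at most $r$ of the inner sums are positive. Fix a root $\alpha$ and choose $k_0\in I$ to maximise $v_p(k_0-\alpha)$. By Gauss's Lemma the coefficients of $h(x)/(x-\alpha)$ have non-negative valuation, so $v_p(k_0-\alpha)\le v_p(h(k_0))\le\log H/\log p$. For the other $k\in I$, the ultrametric inequality gives $v_p(k-\alpha)\le v_p(k-k_0)$. These terms total at most $v_p(m!)$, because $\prod_{k\ne k_0}|k-k_0|$ has the form $i!\,(m-1-i)!$ and hence divides $m!$.
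\end{proof}

\subsection{A lower bound for the large prime divisors}
For rational $\delta\in(0,\frac12]$, put
\[
 I_\delta(n):=\{k\in\Z:(1-\delta)n<k\le n\}.
\]

\begin{proposition}\label{prop:large}
Fix $\delta$, an integer $C\ge1$, and a quadratic $h\in\Z[x]$ with no rational root. Let $Q_n$ be the largest divisor of $P_n:=\prod_{k\in I_\delta(n)}|h(k)|$ whose prime factors all exceed $Cn$. Then $\log Q_n\ge\delta n\log n-O(n)$.
\end{proposition}

\begin{proof}
The set $I_\delta(n)$ has $m=\lceil\delta n\rceil$ elements, and $\log|h(k)|=2\log n+O(1)$ for each of them. Thus $\log P_n=2m\log n+O(n)$.

Let $h$ have leading coefficient $a$ and discriminant $\Delta$, which is not a square. Since $4a\,h(k)=h'(k)^2-\Delta$, every prime factor of $P_n$ belongs to $S_\Delta$. Lemma~\ref{lem:val}, with $r\le2$ and $H=O(n^2)$, therefore gives
\[
 \log\frac{P_n}{Q_n}\le m\log|a|+2m\sum_{p\le Cn,\ p\in S_\Delta}\frac{\log p}{p-1}+2\pi(Cn)\log H.
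\]
By Lemma~\ref{lem:half} and \eqref{eq:cheb}, the right-hand side is at most $m\log n+O(n)$. Subtracting, we obtain $\log Q_n\ge m\log n-O(n)$.
\end{proof}

\section{Decidability: different splitting fields}\label{sec:distinct}

We need two textbook facts. First, let $h\in\Z[x]$ be non-zero, and suppose that $p$ divides neither its leading coefficient nor the discriminant of its square-free part; call such a prime \emph{good} for $h$. Then the following are equivalent: $p$ splits completely in the splitting field of $h$; all roots of $h$ lie in the ring $\Z_p$ of $p$-adic integers; $h$ splits into linear factors modulo $p$. The second fact is Bauer's theorem \cite[Chapter~VII, (13.9)--(13.10)]{Neukirch}: given two different finite Galois extensions of $\Q$, infinitely many primes split completely in exactly one of them.

\begin{theorem}\label{thm:distinct}
The Membership Problem is decidable for recurrences~\eqref{eq:rel} in which $f$ and $g$ have different splitting fields.
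\end{theorem}

\begin{proof}
Search for a prime $p$, good for both $f$ and $g$, modulo which exactly one of them splits into linear factors. The two facts show that the search succeeds. Replacing $u_n$ and $t$ by their reciprocals if necessary, assume that it is $g$ that splits. Write $d:=\deg f=\deg g$.

Each root $\beta$ of $g$ lies in $\Z_p$. Hence $\prod_{k=1}^n(k-\beta)=n!\binom{n-\beta}{n}$ lies in $n!\,\Z_p$, since $\binom{x}{n}$ maps $\Z$, and so by continuity $\Z_p$, into $\Z_p$. On the other hand, $f$ has at most $d-1$ roots in $\Z/p\Z$, with multiplicity, and $p$ does not divide its leading coefficient. So Lemma~\ref{lem:val} applies to $f$ on $\{1,\dots,n\}$ with $r\le d-1$. Therefore
\[
 v_p(u_n)\ge d\,v_p(n!)-(d-1)\,v_p(n!)-O(\log n)\ge n/p-O(\log n),
\]
which exceeds $v_p(t)$ for large $n$.
\end{proof}

\section{Decidability: quadratic splitting fields}\label{sec:quad}

\begin{theorem}\label{thm:quad}
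The Membership Problem is decidable for recurrences~\eqref{eq:rel} in which $f$ and $g$ are monic and split over a common quadratic field.
\end{theorem}

Write the field as $\Q(\sqrt D)$, where the integer $D$ is not a square. Monicity is not used until Section~\ref{sub:end}.

\subsection{Removing integer shifts}\label{sub:shift}
Factor $g/f$ as $\lambda\prod_ih_i^{e_i}$, where $\lambda\in\Q^\times$, the $h_i\in\Q[x]$ are distinct monic irreducible factors of $fg$, and the $e_i$ are non-zero integers. If $h_j(x)=h_i(x+z)$ for an integer $z\ge1$, then
\[
 \prod_{k=1}^nh_j(k)=\prod_{k=1}^nh_i(k)\cdot\prod_{l=1}^z\frac{h_i(n+l)}{h_i(l)}.
\]
Thus we can replace $h_j$ by $h_i$ at the cost of a rational function of $n$. Repeating this step, and discarding factors whose exponent becomes zero, we compute a representation
\begin{equation}\label{eq:normal}
 u_n=R(n)\,w_n,\qquad w_n:=\lambda^n\prod_{i=1}^s\prod_{k=1}^nh_i(k)^{e_i}\qquad(n\ge0).
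\end{equation}
Here $R\in\Q(x)$ has no zero or pole at a non-negative integer, every $e_i$ is non-zero, and \emph{no $h_i$ is an integer shift of another}. Each step preserves the equality $\sum_ie_i\deg h_i=0$. Since $\hgt(R(n))=O(\log n)$,
\begin{equation}\label{eq:small}
 u_n=t\quad\text{implies}\quad\hgt(w_n)=O(\log n).
\end{equation}

\subsection{Large primes do not cancel}\label{sub:cancel}
In this subsection we suppose that some $h_i$ is quadratic. Choose a common denominator $A\ge1$ and write the roots of $h_i$ as $(-b_i\pm c_i\sqrt D)/A$, with $b_i,c_i\in\Z$ and $c_i\ge0$. The integer polynomial
\[
 q_i(x):=(Ax+b_i)^2-c_i^2D
\]
equals $A^2h_i$ if $c_i>0$, and $A^2h_i^2$ if $c_i=0$. Number the factors so that $c_1$ is the least positive $c_i$, and put
\[
 \delta:=\frac1{2(c_1+1)},\qquad C:=2\bigl(A+\max_i|b_i|\bigr)\max_ic_i.
\]

\begin{lemma}\label{lem:nocancel}
For large $n$ the following holds. If $k\in I_\delta(n)$, $1\le l\le n$ and $j\ne1$, then no prime $p>Cn$ divides both $q_1(k)$ and $q_j(l)$.
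\end{lemma}

\begin{proof}
With $X:=Ak+b_1$ and $Y:=Al+b_j$ we have
\begin{equation}\label{eq:identity}
 c_j^2\,q_1(k)-c_1^2\,q_j(l)=(c_jX+c_1Y)(c_jX-c_1Y).
\end{equation}
Both factors on the right have absolute value at most $Cn$, so it suffices to show that neither is zero.

If $c_j=0$, this holds because $Y=A\,h_j(l)\ne0$. Otherwise $c_j\ge c_1$, and the first factor is positive for large $n$, since $X>An/2+b_1$ and $Y>b_j$. Consider the second factor. If $c_j=c_1$, its vanishing would give $b_j=b_1+A(k-l)$, making $h_j(x)=h_1(x+k-l)$ an integer shift of $h_1$. If $c_j\ge c_1+1$, then for large $n$
\[
 c_jX-c_1Y\ge\bigl((c_1+1)(1-\delta)-c_1\bigr)An-O(1)=\tfrac12An-O(1)>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:height}
If some $h_i$ in \eqref{eq:normal} is quadratic, then $\hgt(w_n)\ge\delta n\log n-O(n)$.
\end{proposition}

\begin{proof}
Take $Q_n$ as in Proposition~\ref{prop:large}, with $h=q_1$. Let $n$ be large and let $p\mid Q_n$. As $p>Cn$, we have $v_p(A)=v_p(\lambda)=0$. By Lemma~\ref{lem:nocancel}, no $h_j$ with $j\neq1$ contributes to $v_p(w_n)$, so
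\[
 \frac{v_p(w_n)}{e_1}=\sum_{k=1}^nv_p(q_1(k))\ge v_p(Q_n).
\]
Thus $Q_n$ divides the numerator of $w_n$ if $e_1>0$, and its denominator if $e_1<0$. In either case $\hgt(w_n)\ge\log Q_n\ge\delta n\log n-O(n)$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:quad}}\label{sub:end}
Compute the representation \eqref{eq:normal}. If some $h_i$ is quadratic, then Proposition~\ref{prop:height} and \eqref{eq:small} show that $u_n\ne t$ for large $n$, which leaves a finite search.

Otherwise every $h_i$ is linear. Since $f$ and $g$ are monic, $\lambda=1$ and the root of each $h_i$ is an integer. Any two such polynomials are integer shifts of each other, so $s\le1$, and then $\sum_ie_i=0$ forces $s=0$. Hence $u_n=R(n)$. After clearing denominators, $R(n)=t$ is a polynomial equation in $n$, and we can decide whether it has a non-negative integer solution.\qed

\begin{example}
The worked example of \cite{KNSW} has $f(x)=x^2-x-1$ and $g(x)=x^2+2x-4$. Here $D=5$, $A=2$, $c_1=1$ and $c_2=2$, and \eqref{eq:identity} reduces to
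\[
 4f(k)-g(l)=(2k+l)(2k-l-2).
\]
If $n\ge4$, $3n/4<k\le n$ and $1\le l\le n$, then both factors lie between $1$ and $3n$. So every prime above $3n$ that divides such an $f(k)$ appears in the denominator of $u_n$. For instance, the prime $f(61)=3659$ divides the denominator of $u_{61}$.
\end{example}

\section{Discussion}\label{sec:disc}
The bound $\hgt(u_n)=O(n\log n)$ is immediate from the product formula for $u_n$. Proposition~\ref{prop:height} therefore determines the order of growth of the height, with computable constants, whenever a quadratic factor survives in \eqref{eq:normal}. For these sequences it sharpens the linear bound of \cite{Growth}.

The identity \eqref{eq:identity} exists because any two irrational elements of a quadratic field are related by an affine map over $\Q$. This fails for parameters from different quadratic fields and, in general, for parameters of higher degree. Those cases would need another way of excluding cancellation.

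\appendix

\section{Non-monic coefficients}\label{app}

The following extension of Theorem~\ref{thm:quad} was left open in \cite{KNSW}. It contains the case of rational parameters and, as in \cite{NPSW}, we handle that case with primes in arithmetic progressions. We use the following estimate \cite[Chapter~20]{Davenport}: for coprime integers $a\ge1$ and $b$,
\begin{equation}\label{eq:ap}
 \sum_{p\le x,\ p\equiv b\ (\mathrm{mod}\ a)}\log p=\frac{x}{\varphi(a)}+O\Bigl(\frac{x}{\log x}\Bigr),
\end{equation}
where $\varphi$ is Euler's function and the implied constant is computable from $a$.

\begin{theorem}
The Membership Problem is decidable for all recurrences~\eqref{eq:rel} in which $f$ and $g$ split over a common quadratic field.
\end{theorem}

\begin{proof}
Sections~\ref{sub:shift} and~\ref{sub:cancel} did not use monicity, so we may assume that every $h_i$ in \eqref{eq:normal} is linear.

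Suppose first that $s=0$. If $\lambda=\pm1$, we solve $R(n)=t$ for even $n$ and $\lambda R(n)=t$ for odd $n$. Otherwise $\hgt(w_n)\ge n\log2$, and \eqref{eq:small} shows that $u_n\ne t$ for large $n$.

Now suppose that $s\ge1$. Write $h_i(x)=x+b_i/a_i$, with the fraction in lowest terms and $a_i\ge1$, and number the factors so that $a_1$ is greatest. Let $n$ be large and consider a prime
\[
 p\equiv b_1\pmod{a_1}\qquad\text{with}\qquad(a_1-\tfrac13)n+b_1<p\le a_1n+b_1.
\]
Then $p=a_1k+b_1$ for some $k\in\{1,\dots,n\}$, and $v_p(\lambda)=v_p(a_i)=0$ for all $i$.

For $j\ne1$ and $1\le l\le n$, the non-zero integer $a_jl+b_j$ lies strictly between $-p$ and $2p$. It is less than $p$ if $a_j<a_1$. It differs from $p$ if $a_j=a_1$, because $h_j$ is not an integer shift of $h_1$. So it is not divisible by $p$, and hence $v_p(w_n)/e_1\ge1$.

The product of all these primes therefore divides the numerator or the denominator of $w_n$, according to the sign of $e_1$. By \eqref{eq:ap},
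\[
 \hgt(w_n)\ge\frac{n}{3\varphi(a_1)}-O\Bigl(\frac{n}{\log n}\Bigr),
\]
and \eqref{eq:small} again shows that $u_n\neq t$ for large $n$.
\end{proof}

\end{document}
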